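\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Hull}{Hull}
\newcommand{\ZFm}{\mathrm{ZF}^-}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\lo}[1]{[{\le}#1]}
\newcommand{\hi}[1]{[{>}#1]}

\title[Martin's axiom and a $\Delta^1_3$ well-ordering]{Martin's axiom and a $\Delta^1_3$ well-ordering when $\omega_1$ is inaccessible to reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Martin's axiom and $2^{\aleph_0}=\aleph_2$ can hold together with a lightface $\Delta^1_3$ well-ordering of the reals while $\omega_1^{L[y]}$ is countable for every real $y$. This theory has exactly the consistency strength of a weakly compact cardinal. In particular, it is not enough to assume that $\omega_1$ is inaccessible to reals, in place of the existence of sharps, to derive the measurability of $\Sigma^1_3$ sets from Martin's axiom.
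\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the compatibility of Martin's axiom with simply definable well-orderings of the reals. Under $\MA_{\aleph_1}$ all $\mathbf\Sigma^1_2$ sets are Lebesgue measurable, so such a well-ordering is at best $\Delta^1_3$. Harrington \cite{Har} attained this complexity with a real parameter, and Friedman \cite{FrBook} removed the parameter. Fischer, Friedman and Zdomskyy \cite{FFZ} raised the continuum to $\aleph_3$, and Hoffelner \cite{Hof} recently added projective uniformization. Caicedo and Friedman \cite{CF} proved that the bounded proper forcing axiom and $\omega_1=\omega_1^L$ outright imply that there is a $\Sigma^1_3$ well-ordering. In all of these results $\omega_1=\omega_1^L$, and this is what allows uncountable objects to be coded by reals.

\begin{dfn}
The cardinal $\omega_1$ is \emph{inaccessible to reals} if $\omega_1^{L[y]}$ is countable for every real $y$.
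\end{dfn}

At the other extreme, by a theorem of Hjorth \cite{Hj}, $\MA_{\aleph_1}$ and the existence of sharps for reals imply that all $\mathbf\Sigma^1_3$ sets are measurable. This rules out a $\Sigma^1_3$ well-ordering. What happens in between? Is $\MA_{\aleph_1}$ consistent with a $\Sigma^1_3$ well-ordering when $\omega_1$ is inaccessible to reals? We recall this question from the work of Caicedo and Friedman, and know of no earlier answer. We show that the answer is yes (Theorem \ref{main}), which fills the middle column of the following table.
\begin{center}
\begin{tabular}{c|c|c|c}
$\MA_{\aleph_1}$ and & $\omega_1=\omega_1^L$ & $\omega_1$ inaccessible to reals & sharps for reals\\ \hline
$\Sigma^1_3$ well-ordering & consistent & consistent & impossible
\end{tabular}
\end{center}
The large cardinal we use is optimal, by the following result.

\begin{fct}[Harrington and Shelah \cite{HS}]\label{HS}
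If $\MA_{\aleph_1}$ holds and $\omega_1$ is inaccessible to reals, then $\omega_1$ is weakly compact in $L$.
\end{fct}

Fact \ref{HS} also indicates the difficulty. A single failure of reflection at $\omega_1$ can be turned by ccc forcing into a real which computes $\omega_1$. So we have to code $\aleph_2$ pieces of information by reals, interleaved with arbitrary ccc forcing, without creating such a failure.

The closest earlier construction is that of Friedman and Schrittesser \cite{FS}. They iterate Jensen coding up to a Mahlo cardinal, which becomes $\omega_1$, and obtain a $\Delta^1_3$ set without the Baire property while all projective sets are measurable. Our iteration has to continue past $\omega_1$ and to preserve a form of weak compactness. For this we develop, in section \ref{coding}, a variant of Jensen coding \cite{BJW} over $L$ whose conditions consist of first-order theories. It incorporates David's trick \cite{Da}, and its limit argument is modelled on the distributivity proofs in \cite{FrCod}. Bounding the number of active coordinates at each cardinal is in the spirit of \cite{FS}. Fusion with nonstationary supports appears in \cite{FM}, and fusion guided by $\diamondsuit$ in \cite{Ka}. The reflection argument of section \ref{reflection} extends Kunen's argument for the converse of Fact \ref{HS} (see \cite{HS}). We assume no knowledge of Jensen coding, and use no fine structure beyond condensation.

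\section{Notation, Facts, Definitions}

Except where generic extensions are mentioned, we work in $L$, and $\kappa$ is the least weakly compact cardinal. Weakly compact means inaccessible with the tree property. A \emph{level} is an infinite cardinal $\le\kappa$, and a \emph{limit level} is an uncountable one which is a limit cardinal. ``For almost all $\mu<\lambda$'' means for all sufficiently large \emph{successor} levels $\mu<\lambda$.

The theory $\ZFm$ includes Collection. We call $\beta$ a \emph{$\ZFm$ ordinal} if $L_\beta\vDash\ZFm$. When a level $\nu$ is understood and $\xi<\nu^+$, we write $\xi^*$ for the least $\ZFm$ ordinal $\beta>\max(\xi,\nu)$ such that $L_\beta\vDash|\xi|\le\nu$. By $\Hull^{\fA}(X)$ we mean the set of elements definable in $\fA$ from members of $X$.

\begin{dfn}
A $\ZFm$ ordinal $\gamma$ is \emph{suitable} if $L_\gamma$ has a least weakly compact cardinal $\kappa_\gamma$, and $\kappa_\gamma$ has a successor cardinal in $L_\gamma$.
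\end{dfn}

If $\gamma$ is suitable and $\nu\le\gamma$ is a level, then $\nu\le\kappa_\gamma$, because $L_\gamma$ is correct about weak compactness below $\nu$. In particular $(\nu^+)^{L_\gamma}$ exists. Similarly, if $\gamma\ge\kappa^+$ then $\kappa_\gamma=\kappa$.

\begin{dfn}
For $\alpha<\kappa^+$ and $n<\omega$, let $S_{\alpha,n}$ be the set of $\delta<\kappa^+$ of cofinality $\kappa$ for which there is a limit ordinal $\Gamma$ such that $\delta=(\kappa^+)^{L_\Gamma}$, $\delta$ is not a cardinal in $L_{\Gamma+\omega}$, and
\[
L_\Gamma\vDash\text{``the largest cardinal is }\kappa^{+(\omega\cdot(1+\alpha)+n)}\text{''.}
\]
A transitive model $M$ of suitable height $\gamma$ \emph{kills} $(\alpha,n)$ if $\alpha<(\kappa_\gamma^+)^{L_\gamma}$ and $M$ contains a closed unbounded subset of $(\kappa_\gamma^+)^{L_\gamma}$ disjoint from $(S_{\alpha,n})^{L_\gamma}$.
\end{dfn}

Since $\delta$ determines $\Gamma$, the sets $S_{\alpha,n}$ are pairwise disjoint. They are uniformly definable over $L_{\kappa^+}$.

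Using G\"odel pairing, code formulas with ordinal constants by ordinals, so that a code is below a level $\nu$ exactly when all constants of the formula are below $\nu$.

\begin{dfn}
A \emph{$\nu$-theory} is a set $X\subseteq\nu$ coding the complete theory of a structure $(L_\beta,\in,a,\xi)_{\xi<\nu}$, where $\beta>\nu$ is a $\ZFm$ ordinal and $L_\beta=\Hull^{L_\beta}(\nu\cup\{a\})$. We call $(L_\beta,a)$ the \emph{model} of $X$ and $\hgt X=\beta$ its \emph{height}. We call $X$ \emph{top} if $L_\beta\vDash$ ``$\nu$ is weakly compact''. The height of a set of theories is the supremum of their heights.
\end{dfn}

If $X$ has height $\beta$, then $X\in L_{\beta+\omega}$ and $|\beta|=\nu$ holds there. In particular $\beta$ lies in no $S_{\alpha,n}$. A transitive model of $\ZFm$ which contains $X$ also contains $\beta$. Consequently:
\begin{equation}\label{low}
\parbox{0.85\textwidth}{if $M\vDash\ZFm$ is transitive of height $\gamma$ and $\delta=(\nu^+)^{L_\gamma}$, then a $\nu$-theory belongs to $M$ if and only if its height is below $\delta$, if and only if it belongs to $L_\delta$.}
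\end{equation}

\begin{fct}\label{compare}
Let $\lambda$ be a limit level and $X$ a $\lambda$-theory. Suppose $f\in L_{\hgt X}$ and $f(\mu)<\mu^+$ for all successor levels $\mu<\lambda$. Then for almost all $\mu<\lambda$, $X\cap\mu$ is a $\mu$-theory of height greater than $f(\mu)$. In particular, if $Y$ is a $\lambda$-theory lower than $X$, then $Y\cap\mu$ is lower than $X\cap\mu$ for almost all $\mu<\lambda$.
\end{fct}

\begin{proof}
Let $(L_\beta,a)$ be the model of $X$. For almost all $\mu$, the set $\Hull^{L_\beta}(\mu\cup\{a\})$ contains $f$ and $\lambda$. It contains $\mu$, since $\mu$ is a successor cardinal. Hence it includes $f(\mu)+1$. Its transitive collapse is the model of $X\cap\mu$.
\end{proof}

\section{Coding using theories}\label{coding}

A column approximates a sequence of sets of theories, one for each level, in which every set can be recovered from the earlier ones. At limit levels this is done by taking unions. At a successor level $\nu^+$ it is done by promising that all future $\nu$-theories describe level $\nu^+$ correctly.

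\begin{dfn}
A \emph{column} $c$ assigns to each level $\nu$ a set $c_\nu$ of at most $\nu$ many $\nu$-theories of distinct heights, and a set $c^*_\nu$ of at most $\nu$ many \emph{promises}. We enumerate $c_\nu$ by height as $c_\nu(i)$, $i<\otp c_\nu$. We require $c^*_\nu\subseteq\otp c_{\nu^+}$ for $\nu<\kappa$, and $c^*_\kappa=\emptyset$. Writing $c_{<\lambda}=(c_\nu)_{\nu<\lambda}$, we require at each limit level $\lambda$:
\begin{itemize}
\item[(C1)] A $\lambda$-theory $X$ is in $c_\lambda$ if and only if $X\cap\mu\in c_\mu$ for almost all $\mu<\lambda$.
\item[(C2)] $c_{<\lambda}\in L_{(\hgt c_\lambda)^*}$.
\item[(C3)] If $X\in c_\lambda$ and $\xi$ is the height of the set of its predecessors in $c_\lambda$, then there is $f\in L_{\xi^*}$ with $X\cap\mu=c_\mu(f(\mu))$ for almost all $\mu<\lambda$.
\end{itemize}
\end{dfn}

Let $\nu<\kappa$. For $0<i<\nu^{++}$ let $g_i$ be the $<_L$-least surjection from $\nu^+$ onto $i$, and put $i[\delta]=\otp g_i[\delta]$ for $\delta<\nu^+$. Put $0[\delta]=0$. Suppose the $\nu$-theory $X$ has model $(L_\beta,(d,z))$, that $\delta=(\nu^+)^{L_\beta}$ exists, and that $d_\delta(i[\delta])$ makes sense in $L_\beta$. We then call this set $\rep(X,i)$, the \emph{report} of $X$ on $i$. We say $X$ is \emph{faithful} to $(i,Y)$ if $\rep(X,i)$ is defined and equals $Y\cap\delta$.

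A column $c'$ \emph{extends} $c$ if for each $\nu$, $c'_\nu$ end-extends $c_\nu$, $(c')^*_\nu\supseteq c^*_\nu$, and every $X\in c'_\nu\setminus c_\nu$ is faithful to $(i,c_{\nu^+}(i))$ for every $i\in c^*_\nu$.

\begin{dfn}
A \emph{block} is a sequence $b=(b^n)_{n<\omega}$ of columns such that:
\begin{itemize}
\item[(B1)] $\hgt b^n_\nu\le\hgt b^0_\nu$ for all $n$ and $\nu$.
\item[(B2)] Let $\gamma$ be suitable, $\nu=|\gamma|\le\kappa$ and $\delta=(\nu^+)^{L_\gamma}$. There is $\bar\alpha$ such that for every $n$, if the heights in $\sigma=b^n_\nu\cap L_\delta$ are cofinal in $\delta$ and $L_\gamma[\sigma]\vDash\ZFm$, then $L_\gamma[\sigma]$ kills $(\bar\alpha,n)$.
\end{itemize}
We write $b'\le_n b$ if $(b')^n$ extends $b^n$ and, for each $\nu$, every theory in $(b')^n_\nu\setminus b^n_\nu$ has height greater than $\hgt b^0_\nu$. A block is \emph{active} at $\nu$ if one of its columns has a theory or a promise at $\nu$.
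\end{dfn}

Clause (B2) is David's trick. Note that $\bar\alpha$ does not depend on $n$.

\begin{dfn}
$P$ consists of the sequences $p=(p(\alpha))_{\alpha<\kappa^+}$ of blocks such that:
\begin{itemize}
\item[(P1)] For each level $\nu$, at most $\nu$ blocks are active at or below $\nu$.
\item[(P2)] The set $E(p)$ of levels at which $p$ has a promise is nonstationary in each inaccessible $\lambda\le\kappa$.
\item[(P3)] The closure of the set of heights of top theories in $p(\alpha)^n_\kappa$ is disjoint from $S_{\alpha,n}$.
\end{itemize}
Let $p'\le p$ if $p'(\alpha)\le_np(\alpha)$ for all $\alpha,n$. Let $P_\alpha$ be the set of conditions with no active block of index $\ge\alpha$.
\end{dfn}

We identify blocks with their indices and ignore blocks which are nowhere active, so $P\subseteq L_{\kappa^+}$. We write $p\lo\nu$ and $p\hi\nu$ for the parts of $p$ on the levels $\le\nu$ and $>\nu$, and compare such parts level by level. For a limit level $\lambda$, a \emph{$\lambda$-condition} is defined like a condition, except that it lives on the levels $\le\lambda$, has no promises at $\lambda$, and is not subject to (P3).

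\begin{fct}\label{surgery}
\begin{enumerate}
\item Taking each block from one of two given conditions yields a condition.
\item Let $\nu<\kappa$ and $r\in P$. Let $p$ be a condition or a $\nu$-condition whose promises at $\nu$ are indices of theories of $r$ at $\nu^+$, in the respective columns. Then $p*_\nu r:=p\lo\nu\cup r\hi\nu$ is a condition.
\item Let $0\notin F\subseteq\omega$, and let $b'\le_nb$ for $n\notin F$. Replacing $(b')^n$ by $b^n$ for $n\in F$ yields a block $b''$ with $b''\le_nb$ for all $n$.
\end{enumerate}
\end{fct}

\begin{proof}
Item (1) is clear. For (2), note that (C1)--(C3) at $\lambda>\nu$ are unaffected by changes bounded below $\lambda$. In (3) only (B2) needs an argument. If $\delta\le\hgt b^0_\nu$, then $b''$ and $b$ have the same $\nu$-theories in $L_\delta$, and we use (B2) for $b$. Otherwise the columns in $F$ are bounded below $\delta$ by (B1), and we use (B2) for $b'$.
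\end{proof}

\begin{lem}\label{collapse}
Let $\theta>\kappa^+$ be a $\ZFm$ ordinal, $p\in H\prec L_\theta$ with $p\in P$, and $\nu\subseteq H$ a level. Let $\pi$ be the transitive collapse of $H$.
\begin{enumerate}
\item If $\nu\notin H$, then $\nu\notin E(p)$.
\item Every block of $p$ which is active at or below $\nu$ has its index in $H$.
\item If $\alpha\in H$ and $c=p(\alpha)^n$, then $\pi(c)_\mu=c_\mu$ for all levels $\mu\le\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
At levels belonging to $H$, (2) and (3) follow from the size restrictions. This covers all levels below $\nu$. So suppose $\nu\notin H$. Then $\nu$ is a limit level, and the least ordinal $\nu'>\nu$ in $H$ is an inaccessible level. By (P2), $H$ contains a club in $\nu'$ which misses $E(p)$, and $\nu=H\cap\nu'$ belongs to this club. This gives (1). By (1) and (C1), a block active at $\nu$ is active below $\nu$, which gives (2).

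Finally, $\nu=\pi(\nu')$ is a limit level of the collapse $\bar H$, and $c_{<\nu}=\pi(c)_{<\nu}\in\bar H$. By (C1), $c_\nu\cap\bar H=\pi(c)_\nu$. If $X\notin\bar H$ is a $\nu$-theory, then $c_{<\nu}\in L_{\hgt X}$. By Fact \ref{compare}, $X\cap\mu$ is then higher than $c_\mu$ for almost all $\mu<\nu$, so $X\notin c_\nu$.
\end{proof}

We now describe how to extend a condition at many levels at once. Let $\fA=L_\theta$ be as in Lemma \ref{collapse} and $x\in\fA$. Let $\rho<\kappa$ be $0$ or a level. Let $J\subseteq\kappa^+\times\omega$ be such that $(\alpha,n)\in J$ implies $(\alpha,0)\in J$. Suppose $p$, $\rho$ and $J$ are definable in $\fA$ from $x$, and put $H_\nu=\Hull^\fA(\nu\cup\{x\})$.

For $(\alpha,n)\in J$ and $c=p(\alpha)^n$, let $T\subseteq\kappa$ code the theory of
\[
(\fA,\in,(c,(x,\alpha,n)),\xi)_{\xi<\kappa}.
\]
At every level $\nu>\rho$ with $\alpha\in H_\nu$, add $T\cap\nu$ to $c_\nu$. If moreover $\nu\in H_\nu\cap\kappa$, add $H_\nu\cap\otp c_{\nu^+}$ to $c^*_\nu$. We call the result the \emph{step} from $p$ given by $(\fA,x,\rho,J)$.

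\begin{lem}\label{step}
The step from $p$ is a condition extending $p$.
\end{lem}

\begin{proof}
Let $\nu>\rho$ and $\alpha\in H_\nu$, and let $\pi\colon H_\nu\to L_\beta$ be the collapse. Then $T\cap\nu$ is a $\nu$-theory with model $(L_\beta,\pi(c,(x,\alpha,n)))$. By Lemma \ref{collapse}, $p(\alpha)^0_\nu\in L_\beta$. So the new theory is high enough, and (B1) is preserved.

Suppose $i\in c^*_\nu$. By Lemma \ref{collapse}, $\nu\in H_\nu$, so $i\in H_\nu$. With $\delta=H_\nu\cap\nu^+$ we have $\pi(i)=i[\delta]$ and $\pi(c_{\nu^+}(i))=c_{\nu^+}(i)\cap\delta$. Thus the new theory is faithful.

Suppose $\nu$ is a limit level. For almost all $\mu<\nu$, the theory $T\cap\mu$ has been added in position $\otp c_\mu$. Any other $\nu$-theory differs from $T$ below almost every $\mu$. This gives (C1) and, by (C2) for $c$, also (C3). Clause (C2) holds because $c_{<\nu}$ and $T\cap\nu$ lie in $L_{\beta+\omega}$. If a column is unchanged at a limit level, it is unchanged below that level.

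Adding one highest theory creates no new instance of (B2). It preserves (P3), since heights lie in no $S_{\alpha,n}$. Clause (P1) is clear. For (P2), if $\lambda\le\kappa$ is inaccessible, then $H_\nu\cap\lambda=\nu$ for a club of $\nu<\lambda$.
\end{proof}

The next lemma will be applied both to generic filters and inside collapsed hulls. Let $\Gamma$ be either the class of all ordinals, or a limit of $\ZFm$ ordinals such that $L_\Gamma$ has a least weakly compact cardinal and a successor to it. In this paragraph and in Lemma \ref{decode}, \emph{all notions, including $\kappa$ and $P$, are interpreted in $L_\Gamma$}. Let $\alpha<\kappa^+$ and $0\in u\subseteq\omega$. Let $\mathcal G$ be a set of blocks of the form $p(\alpha)$, $p\in P$; we do not assume $\mathcal G\in L$. Suppose any two members of $\mathcal G$ have a lower bound in $\mathcal G$ with respect to all $\le_n$, $n\in u$, simultaneously. Put $A^n_\nu=\bigcup_{b\in\mathcal G}b^n_\nu$. We call $\mathcal G$ \emph{ample from} the level $\nu_0$ if for all $n\in u$ and all levels $\nu\ge\nu_0$:
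\begin{itemize}
\item the heights in $A^n_\nu$ are cofinal in $\nu^+$, and for $\nu=\kappa$ so are the heights of its top theories;
\item if $\nu<\kappa$, every $i<\otp A^n_{\nu^+}$ is a promise at $\nu$ of $b^n$ for some $b\in\mathcal G$.
\end{itemize}

\begin{lem}\label{decode}
Let $\mathcal G$ be ample from $\nu_0$, and let $n$ range over $u$.
\begin{enumerate}
\item The sequence $(A^n_\nu)_\nu$ satisfies \textup{(C1)} at each limit level $\lambda\ge\nu_0$.
\item For each suitable $\gamma\in[\nu_0^+,\Gamma)$ there is $\bar\alpha$ such that for all $n$, every transitive model $M\vDash\ZFm$ of height $\gamma$ with $A^n_{\nu_0}\in M$ kills $(\bar\alpha,n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given a $\lambda$-theory $X$, choose $b\in\mathcal G$ and $Y\in b^n_\lambda$ higher than $X$. For almost all $\mu<\lambda$, $X\cap\mu$ is lower than $Y\cap\mu\in b^n_\mu$. So $A^n$ and $b^n$ agree about $X$ and about almost all $X\cap\mu$, and we use (C1) for $b^n$.

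(2) Let $\nu=\min(|\gamma|,\kappa)$. For levels $\mu\le\nu$ put $\delta_\mu=(\mu^+)^{L_\gamma}$, so $\delta_\mu=\mu^+$ for $\mu<\nu$. Fix $n$ and $M$, and write $A_\mu$ for $A^n_\mu$. We claim that for $\nu_0\le\mu\le\nu$ the heights in $A_\mu\cap L_{\delta_\mu}$ are cofinal in $\delta_\mu$, and that $M$ computes these sets by a recursion on $\mu$. For $\mu=\nu_0$ there is nothing to prove.

Consider a successor level $\mu^+\le\nu$. Suppose the first $i$ theories of $A_{\mu^+}$ have heights bounded below $\delta_{\mu^+}$. Then $i<\delta_{\mu^+}$, so $g_i\in M$ if $i>0$, and $Y=A_{\mu^+}(i)$ exists. By ampleness, all sufficiently high $X\in A_\mu$ are faithful to $(i,Y)$. The successors of $\mu$ in their models tend to $\mu^+$. Therefore
\[
Y=\{\xi<\mu^+ : \xi\in\rep(X,i)\text{ for all sufficiently high }X\in A_\mu\}.
\]
So $Y\in M$, and $\hgt Y<\delta_{\mu^+}$ by \eqref{low}. Thus $M$ obtains $A_{\mu^+}\cap L_{\delta_{\mu^+}}$ by applying this formula for $i=0,1,\dots$ until the heights become cofinal in $\delta_{\mu^+}$.

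At a limit level $\lambda\le\nu$, the model $M$ obtains $A_\lambda\cap L_{\delta_\lambda}$ from (1). Suppose this set had height $\xi<\delta_\lambda$, and let $X$ be the next member of $A_\lambda$. As $\xi^*\le\delta_\lambda$, the function $f$ given by (C3) is in $M$. Now $X$ is the union of the sets $A_\mu(f(\mu))$ over a final segment of the successor levels $\mu<\lambda$. So $X\in M$, contradicting \eqref{low}. The claim follows.

If $\gamma\ge\kappa^+$, then $A_\kappa\in M$. The closure in $\kappa^+$ of the set of heights of its top theories is a club, which misses $S_{\alpha,n}$ by (P3). So $\bar\alpha=\alpha$ works.

Otherwise $\nu=|\gamma|$ and $\delta_\nu<\nu^+$. Choose $b\in\mathcal G$ with $\hgt b^0_\nu\ge\delta_\nu$. By the definition of $\le_n$, the set $\sigma=A^n_\nu\cap L_{\delta_\nu}$ equals $b^n_\nu\cap L_{\delta_\nu}$, for every $n\in u$. Since $\sigma\in M$, we have $L_\gamma[\sigma]\subseteq M$ and $L_\gamma[\sigma]\vDash\ZFm$. So the $\bar\alpha$ given by (B2) for $b$ works.
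\end{proof}

We turn to fusion. Fix $p_0\in P$, a set $J$ as above, a cardinal $\Lambda\ge\kappa^{+3}$, and a tuple $x\in L_\Lambda$ which includes $p_0$ and $J$. For $k<\kappa$, let $\theta_k$ be the $k$-th $\ZFm$ ordinal above $\Lambda$, and put
\[
\fA_k=L_{\theta_k},\qquad H^k_\nu=\Hull^{\fA_k}(\nu\cup\{x\}).
\]
Note that $\Lambda$ is the largest cardinal of $\fA_k$, since below a larger one there would be at least $\Lambda$ many $\ZFm$ ordinals above $\Lambda$.

\begin{dfn}
A sequence $(p_k)_{k\le\lambda}$, where $\lambda\le\kappa$, is \emph{canonical} if it is built as follows. Given $p_k$, one fixed formula defines over $\fA_k$, from $x$, $k$ and $p_k$, a condition $r_k\le p_k$ which agrees with $p_k$ on the levels $\le\aleph_k$ and on the columns outside $J$. Then $p_{k+1}$ is the step from $r_k$ given by $(\fA_k,(x,k),\aleph_k,J)$. At limit stages we take unions, column by column and level by level.
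\end{dfn}

By induction, $p_k$ and $r_k$ are uniformly definable in $\fA_k$ from $x$ and $k$. So the steps make sense, and at a level $\nu>\aleph_k$ the hull used in step $k$ is $H^k_\nu$.

\begin{lem}\label{fusion}
The terms of a canonical sequence form a decreasing sequence of conditions, provided that, if $\lambda=\kappa$, one of the following holds:
\begin{enumerate}
\item $\Lambda=\kappa^{+3}$;
\item $\Lambda=\kappa^{+(\omega\cdot(1+\beta)+m)}$ for some $(\beta,m)\in(\kappa^+\times\omega)\setminus J$.
\end{enumerate}
In case \textup{(2)}, $\bigcup_{k<\kappa}H^k_\kappa\cap\kappa^+\in S_{\beta,m}$.
\end{lem}

\begin{proof}
Let $j\le\lambda$ be a limit ordinal and suppose that the earlier terms are conditions. It suffices to show that $p_j$ is one. If $\nu<\aleph_j$, then $p_j\lo\nu=p_k\lo\nu$ for large $k<j$. At the other levels we take a union of at most $\nu$ sets, so the size restrictions and (P1) hold. For (P2), take a union of fewer than $\lambda'$ nonstationary sets at an inaccessible $\lambda'>\aleph_j$, and a diagonal union at $\lambda'=\aleph_j$. Clauses (C3) and (B1) are inherited.

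Fix a level $\nu\ge\aleph_j$ and put $H=\bigcup_{k<j}H^k_\nu$. For $k<j$ we have $\fA_k\in H$ and $H\cap\fA_k\prec\fA_k$. So the collapse $\pi$ maps $H$ onto some $L_\Gamma$. The ordinals $\pi(\theta_k)$, $k<j$, enumerate the $\ZFm$ ordinals between $\pi(\Lambda)$ and $\Gamma$, and they are cofinal in $\Gamma$. Hence $\Gamma$ is not a $\ZFm$ ordinal. Moreover $L_\Gamma$ is the union of the hulls of $\nu\cup\{\pi(x)\}$ in the structures $\pi(\fA_k)$. So $L_{\Gamma+\omega}$ contains a surjection from $\nu$ onto $L_\Gamma$. By uniform definability it also contains $(\pi(p_k))_{k<j}$. Put $\delta=(\nu^+)^{L_\Gamma}$.

By Lemma \ref{collapse}, blocks outside $H$ are not active at or below $\nu$. Columns outside $J$ never change. So consider $\alpha\in H$ with $(\alpha,0)\in J$. Put $u=\{n:(\alpha,n)\in J\}$ and $\mathcal G=\{\pi(p_k(\alpha)):k<j\}$.

We claim that $\mathcal G$ is ample from $\nu$ in the sense of $L_\Gamma$. Let $\mu\ge\nu$ be a level in $H$, and let $\xi\in H\cap\mu^+$. For large $k<j$ we have $\alpha,\mu,\xi\in H^k_\mu$. So step $k$ adds, at level $\mu$ of each column in $u$, a theory of height greater than $\xi$. This theory is top if $\mu=\kappa$. In the same way, each index in $H$ of a theory at level $\mu^+$ is eventually made a promise at $\mu$. Applying $\pi$ gives the claim.

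Let $n\in u$ and $c=p_j(\alpha)^n$. By Lemma \ref{collapse}, $c_\mu$ is the set $A^n_\mu$ derived from $\mathcal G$, for all $\mu\le\nu$. In particular $\hgt c_\nu=\delta$ and $c_{<\nu}\in L_{\Gamma+\omega}$. Suppose $\nu$ is a limit level. Since $\delta^*\ge\Gamma+\omega$, (C2) holds. For theories in $L_\Gamma$, (C1) holds by Lemma \ref{decode}(1). A $\nu$-theory $X\notin L_\Gamma$ has height at least $\Gamma+\omega$, so by Fact \ref{compare}, $X\cap\mu\notin c_\mu$ for almost all $\mu<\nu$. So (C1) holds.

For (B2), let $\gamma$ be suitable of size $\nu$, and let $\delta'=(\nu^+)^{L_\gamma}$. If $\delta'<\delta$, use (B2) for some $p_k(\alpha)$ with $\hgt p_k(\alpha)^0_\nu\ge\delta'$. If $\delta'>\delta$, there is nothing to check. If $\delta'=\delta$, then $\gamma<\Gamma$, because $\Gamma$ is not a $\ZFm$ ordinal and $\delta$ is collapsed in $L_{\Gamma+\omega}$. The columns outside $u$ are bounded below $\delta$. To those in $u$ we apply Lemma \ref{decode}(2), with $\nu_0=\nu$ and $M=L_\gamma[p_j(\alpha)^n_\nu]$.

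For (P3), take $\nu=\kappa$. The only possible new point in any of the closures is $\delta=H\cap\kappa^+$, and it occurs only for columns in $J$. Its cofinality is that of $j$, so $\delta$ lies in no $S_{\alpha,n}$ if $j<\kappa$. If $j=\kappa$, then $\pi$ fixes the order type of the set of cardinals between $\kappa$ and $\Lambda$. So $\delta$ lies in no $S_{\alpha,n}$ in case (1), and only in $S_{\beta,m}$ in case (2).
\end{proof}

\section{The iteration}\label{iteration}

At stage $\beta$ we force with a poset $Q_\beta$, and with those columns of block $\beta$ whose indices lie in a set $u_\beta$. The other columns can be abandoned.

\begin{dfn}
We define $\bS_\alpha$ for $\alpha\le\kappa^+$ by recursion. Suppose that for each $\beta<\alpha$ we are given $\bS_\beta$-names $\dot u_\beta$ and $\dot Q_\beta$. It is to be forced that $0\in\dot u_\beta\subseteq\omega$, and that $\dot Q_\beta$ is a separative preorder on $\kappa$, with greatest element $0$, in which every antichain is bounded in $\kappa$.

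A condition of $\bS_\alpha$ is a pair $s=(p^s,h^s)$, where $p^s\in P_\alpha$ and $h^s\colon\alpha\to\kappa$ is $0$ at all but finitely many points. Let $s\le t$ if:
\begin{enumerate}
\item for all $\beta<\alpha$, $s\res\beta$ forces $h^s(\beta)\le h^t(\beta)$ in $\dot Q_\beta$;
\item $p^s(\beta)\le_np^t(\beta)$ for all but finitely many $(\beta,n)$, and for each of the \emph{exceptions} $(\beta,n)$, $s\res\beta\Vdash n\notin\dot u_\beta$.
\end{enumerate}
The extension is \emph{strict} if there are no exceptions.
\end{dfn}

Column $0$ is never an exception, so $\le$ is transitive. If $t\le s\res\beta$, then $t$ followed by the rest of $s$ extends $s$. So $\bS_\beta$ is a complete suborder of $\bS_\alpha$. The second coordinates give a filter $K_\beta$ on $Q_\beta$ which is generic over the $\bS_\beta$-extension. By separativity, $s\Vdash\xi\in\dot K_\beta$ if and only if $s\res\beta\Vdash h^s(\beta)\le\xi$. Two remarks will be used repeatedly.

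\begin{fct}\label{remarks}
Let $s\le t$.
\begin{enumerate}
\item $s$ is equivalent to a strict extension of $t$. If $s\Vdash n\notin\dot u_\beta$, this extension can be taken to agree with $t$ on column $(\beta,n)$.
\item There are finitely many \emph{basic statements}, of the forms $n\notin\dot u_\beta$ and $\xi\in\dot K_\beta$, which are forced by $s$ and have the following property. If $s'$ forces them, and $p^{s'}(\beta)\le_np^t(\beta)$ for all $(\beta,n)$ other than the exceptions to $s\le t$, then $s'\le t$.
\end{enumerate}
\end{fct}

\begin{proof}
For (1), reset the columns in question using Fact \ref{surgery}(3), and check by induction on $\beta$ that the restrictions to $\beta$ are equivalent. For (2), take the statements corresponding to the exceptions and to the nonzero values of $h^t$.
\end{proof}

\begin{thm}\label{preserve}
Each $\bS_\alpha$ preserves the regularity of $\kappa$. If $G$ is generic for $\bS_{\kappa^+}$, then in $L[G]$:
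\begin{enumerate}
\item $\kappa^+$ is regular, and each subset of $\kappa$ has a name in $L_{\kappa^+}$ which is an $\bS_\beta$-name for some $\beta<\kappa^+$;
\item $S_{\beta,m}$ is stationary whenever $m\notin u_\beta$;
\item $\omega_1^{L[y]}<\kappa$ for every real $y$.
\end{enumerate}
\end{thm}

We prove (1) and (2) in this section, and the rest in the next one.

Fix $\alpha\le\kappa^+$ and $s_0=(p_0,h_0)\in\bS_\alpha$. Fix a sequence of sets $\diamondsuit_\nu\subseteq L_\nu$, $\nu<\kappa$, which guesses each subset of $L_\kappa$ stationarily often. Let $\Lambda=\kappa^{+3}$ and $J=\alpha\times\omega$. Let $x\in L_\Lambda$ be a tuple which includes these objects, the iteration up to $\alpha$, and any finitely many further names we are interested in. For a level $\lambda$ put
\[
N_\lambda=\bigcup_{k<\lambda}H^k_\lambda .
\]
Define $e\colon\kappa\to N_\kappa$ by sending the code of $(k,\varphi,\vec\xi\,)$ to the element defined in $\fA_k$ by $\varphi$ from $x$ and $\vec\xi$, and to $\emptyset$ if there is none. Then $e[\lambda]=N_\lambda$, and $e\res\nu$ is definable in $\fA_\nu$ from $x$ and $\nu$. We \emph{label} each member of $N_\kappa$ by its least $e$-preimage.

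Call $\lambda\le\kappa$ \emph{good} if it is inaccessible, $N_\lambda\cap\kappa=\lambda$, and $(\diamondsuit_\nu)_{\nu<\lambda}$ is a $\diamondsuit$-sequence on $\lambda$. So $\kappa$ is good. For good $\lambda$, the set $N_\lambda$ includes $L_\lambda$ and contains $e\res\nu$ for all $\nu<\lambda$. Hence it is closed under sequences of length less than $\lambda$.

Let $\nu$ be a limit level. Consider a triple $(\xi,l,h)$, where $\xi<\nu$, $l$ is a $\nu$-condition whose active blocks lie in $N_\nu$, and $h\in N_\nu$. We code it by a subset of $L_\nu$. The code lists $\xi$, the label of $h$, and the data of $l$ for each labelled block and each level below $\nu$. Level $\nu$ of $l$ is then determined by (C1).

For $r\in P_\beta$, let $Z(r)$ be the set of $\nu=\aleph_\nu<\kappa$, $\nu\notin E(r)$, such that $\diamondsuit_\nu$ codes such a triple $(\xi_\nu,l_\nu,h_\nu)$, in which $l_\nu\le r\lo\nu$, the active blocks of $l_\nu$ lie below $\beta$, and $h_\nu$ is a possible second coordinate for $\bS_\beta$. For $\nu\in Z(r)$ we call $(l_\nu*_\nu r,h_\nu)\in\bS_\beta$ the \emph{guess} at $\nu$ over $r$.

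Define the \emph{main sequence} $(p_k)_{k\le\kappa}$ as the following canonical sequence. Let $r_k=p_k$ unless $k=\nu\in Z(p_\nu)$. In that case let $s_\nu$ be the $<_L$-least strict extension of the guess over $p_\nu$ which lies in $e(\xi_\nu)$, if $e(\xi_\nu)$ is a dense open subset of $\bS_\alpha$. Otherwise let $s_\nu$ be the guess itself. Put $r_\nu=p_\nu*_\nu p^{s_\nu}$. Finally let
\[
q=p_\kappa .
\]
We have $q\lo\nu=p_\nu\lo\nu$ whenever $\nu=\aleph_\nu$. By Lemma \ref{collapse}, if $\lambda$ is good, then $\lambda\notin E(q)$, and the blocks of $q$ active at or below $\lambda$ lie in $N_\lambda$.

\begin{dfn}
Let $\lambda$ be good and $\beta\in N_\lambda$, $\beta\le\alpha$.
\begin{enumerate}
\item A \emph{$\lambda$-stem} is a condition $v\in\bS_\beta$ such that $p^v\le q\res\beta$, $h^v\in N_\lambda$, $p^v$ agrees with $q\res\beta$ on the blocks outside $N_\lambda$, and $p^v\hi\nu=(q\res\beta)\hi\nu$ for some level $\nu<\lambda$. Any such $\nu$ is a \emph{cut} of $v$.
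\item Let $r\le q\res\beta$ in $P_\beta$ agree with $q\res\beta$ outside $N_\lambda$. A \emph{$\lambda$-reading} of $r$ is a family of $\lambda$-stems $v_\nu$, $\nu\in Z(r)\cap\lambda$, such that
\[
p^{v_\nu}\lo\nu\le l_\nu,\qquad r\hi\nu\le p^{v_\nu}\hi\nu,\qquad v_\nu\le(q\res\beta,h_\nu).
\]
\item A $\lambda$-stem $v$ \emph{fits} $s\in\bS_\beta$ at $\nu$ if $\nu\notin E(p^s)$, $p^v\lo\nu\le p^s\lo\nu$ on the blocks in $N_\lambda$, and the following pair $s\wedge v$ is a strict extension of both $s$ and $v$. On coordinates in $N_\lambda$ it is $(p^v*_\nu p^s,h^v)$, and elsewhere it is $s$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{guess}
Let $(v_\nu)$ be a $\lambda$-reading of $r$, and let $\xi<\lambda$. Suppose $s\in\bS_\beta$, $p^s\le r$, and $h^s(\gamma)<\lambda$ for all $\gamma\in N_\lambda\cap\beta$. Then there are unboundedly many $\nu\in Z(r)\cap\lambda$ such that $\xi_\nu=\xi$, $s$ extends the guess at $\nu$ over $r$, and $v_\nu$ fits $s$ at $\nu$.
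\end{lem}

\begin{proof}
Let $h$ be $h^s$ on $N_\lambda$ and $0$ elsewhere. By (P1), (P2) and (C1), the following hold for a club of $\nu<\lambda$: $\nu=\aleph_\nu>\xi$, $h\in N_\nu$, $\nu\notin E(p^s)$, and every block in $N_\lambda$ which is active in $p^s$ at or below $\nu$ lies in $N_\nu$. For stationarily many of these $\nu$, the set $\diamondsuit_\nu$ codes $(\xi,l,h)$, where $l$ is the restriction of $p^s\lo\nu$ to the blocks in $N_\lambda$. Then $\nu\in Z(r)$, and $s$ extends the guess.

By Fact \ref{surgery}, $s\wedge v_\nu$ is a condition. It strictly extends $v_\nu$, because $p^s\hi\nu\le r\hi\nu\le p^{v_\nu}\hi\nu$, and because $p^s\le q\res\beta$ on the blocks outside $N_\lambda$. Its first coordinate extends $p^s$, because $p^{v_\nu}\lo\nu\le l$ and $p^s$ has no promise at $\nu$. Since $v_\nu\le(q\res\beta,h)$, it also extends $s$ in the second coordinate.
\end{proof}

\begin{lem}\label{stems}
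Let $\lambda$ be good, $\beta\in N_\lambda$, $\beta\le\alpha$, and let $D\in N_\lambda$ be dense open in $\bS_\beta$. Suppose $s\in\bS_\beta$, $p^s\le q\res\beta$, and $h^s(\gamma)<\lambda$ for all $\gamma\in N_\lambda\cap\beta$. Then for unboundedly many $\nu<\lambda$ there is a $\lambda$-stem with cut $\nu$ which fits $s$ at $\nu$ and extends a member of $D\cap N_\lambda$.
\end{lem}

\begin{proof}
We may assume $\beta=\alpha$. Otherwise, pad $s$ with $q$, replace $D$ by $\{t:t\res\beta\in D\}$, and restrict to $\beta$ at the end.

For $\nu\in Z(q)\cap\lambda$, the condition $s_\nu$ is definable in $\fA_\nu$ from $x$ and $\nu$, so $s_\nu\in N_\lambda$. Hence the conditions $v_\nu=(p^{s_\nu}*_\nu q,h^{s_\nu})\le s_\nu$ are $\lambda$-stems, and they form a $\lambda$-reading of $q$. Apply Lemma \ref{guess} with $\xi$ such that $e(\xi)=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{preserve}\textup{(1), (2)}]
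Let $\alpha=\kappa^+$. By Lemma \ref{stems} for $\lambda=\kappa$ and Fact \ref{remarks}(1), the condition $(q,h_0)\le s_0$ is $N_\kappa$-generic: for each dense open $D\in N_\kappa$, the set $D\cap N_\kappa$ is predense below it. So it forces every function from $\kappa$ to $\kappa^+$ with a name in $N_\kappa$ to be bounded by $N_\kappa\cap\kappa^+$. It also forces every name $\tau\in N_\kappa$ for a subset of $\kappa$ to have the same value as
\[
\{(\check\xi,s):\xi<\kappa,\ s\in N_\kappa\cap\bS_{\kappa^+},\ s\Vdash\xi\in\tau\}.
\]
As $s_0$ and $x$ were arbitrary, (1) follows.

For (2), let $s_0\Vdash m\notin\dot u_\beta$, and let $\dot C$ be a name for a club in $\kappa^+$, included in $x$. Repeat the construction with $(\beta,m)$ removed from $J$ and with $\Lambda$ as in Lemma \ref{fusion}(2). Require in addition that $s_\nu$ agree with the guess on column $(\beta,m)$. If there is no such $s_\nu$, use the guess itself.

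Let $s$ be a strict extension of $(q,h_0)$. At the stages $\nu$ given by Lemma \ref{guess}, $s$ extends the guess and forces $m\notin\dot u_\beta$. So by Fact \ref{remarks}(1), a condition $s_\nu\in e(\xi_\nu)$ as required does exist. Thus $(q,h_0)$ is again $N_\kappa$-generic, and it forces $N_\kappa\cap\kappa^+\in\dot C$. By Lemma \ref{fusion}, this ordinal is in $S_{\beta,m}$.
\end{proof}

\section{Reflection}\label{reflection}

We keep the notation of section \ref{iteration}, with $J=\alpha\times\omega$. Arguing by induction on $\alpha$, we assume that $\bS_\beta$ preserves the regularity of $\kappa$ for all $\beta<\alpha$.

The plan is to find $\lambda<\kappa$ such that the part of the iteration indexed by $N_\lambda$ is a regular suborder, in whose extension the posets $Q_\beta\cap\lambda$ still have only bounded antichains. This part of the iteration codes information far above $\lambda$, so indescribability does not apply to it directly. We first describe a possible failure by a subset of $L_\lambda$.

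A \emph{test} is a pair $(\beta,\dot R)\in N_\kappa$, where $\beta<\alpha$ and $\dot R$ is an $\bS_\beta$-name for a symmetric relation on $\kappa$, such that it is forced that no unbounded subset of $\kappa$ is $\dot R$-homogeneous. Homogeneous means that any two distinct members are related.

\begin{dfn}\label{counter}
Let $\lambda$ be good. A \emph{$\lambda$-counterexample} consists of the following:
\begin{itemize}
\item a test $(\beta,\dot R)\in N_\lambda$ and a second coordinate $h\in N_\lambda$ for $\bS_\beta$;
\item a $\lambda$-condition $\ell\le(q\res\beta)\lo\lambda$ whose active blocks lie in $N_\lambda\cap\beta$;
\item a $\lambda$-reading $(v_\nu)$ of $\ell$, defined as before but using only the levels $\le\lambda$;
\item ordinals $\eta_\nu\in[\xi_\nu,\lambda)$ for $\nu\in Z(\ell)\cap\lambda$.
\end{itemize}
We require:
\begin{enumerate}
\item No theory which $\ell$ adds to $q$ at level $\lambda$ is top.
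\item If $\eta_\nu\ne\eta_{\nu'}$, there is no $\lambda$-stem $w$ which extends $v_\nu$, $v_{\nu'}$ and $(q\res\beta,h)$, forces $\neg(\eta_\nu\,\dot R\,\eta_{\nu'})$, and has a cut $\mu\notin E(\ell)$ with $p^w\lo\mu\le\ell\lo\mu$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{nokappa}
There is no $\kappa$-counterexample.
\end{lem}

\begin{proof}
Suppose there is one. By (1), $\ell$ satisfies (P3), so $\ell\in P_\beta$. Let $G$ be $\bS_\beta$-generic with $(\ell,h)\in G$. By Lemma \ref{guess}, the set $\{\eta_\nu:v_\nu\in G\}$ is unbounded in $\kappa$, so it is not homogeneous. Thus there are $\eta_\nu\ne\eta_{\nu'}$ and a strict extension $s$ of $(\ell,h)$ such that $s\le v_\nu,v_{\nu'}$ and $s\Vdash\neg(\eta_\nu\,\dot R\,\eta_{\nu'})$.

Consider the basic statements behind the relations $s\le v_\nu$, $s\le v_{\nu'}$ and $s\le(q\res\beta,h)$. They concern coordinates in $N_\kappa$ only. So the set $D$ of conditions deciding them, and deciding $\eta_\nu\,\dot R\,\eta_{\nu'}$, is in $N_\kappa$. By Lemma \ref{stems}, choose a stem $w\in D$ which fits $s$ at a cut $\mu$ lying above cuts of $v_\nu$ and $v_{\nu'}$. Being compatible with $s$, the stem $w$ decides these statements as $s$ does. We have $p^w\lo\mu\le p^s\lo\mu\le\ell\lo\mu$ on the blocks in $N_\kappa$, and $w$, $v_\nu$, $v_{\nu'}$ all agree with $q$ elsewhere. By Fact \ref{remarks}(2), $w$ extends $v_\nu$, $v_{\nu'}$ and $(q\res\beta,h)$. This contradicts Definition \ref{counter}(2).
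\end{proof}

\begin{lem}\label{lambda}
There is a good $\lambda<\kappa$ with no $\lambda$-counterexample.
\end{lem}

\begin{proof}
Using labels, code a $\kappa$-stem by its length $\beta$, its second coordinate, and its part up to a cut. The code is an element of $L_\kappa$. For good $\lambda$, the $\lambda$-stems are those with a code in $L_\lambda$. Let $U\subseteq L_\kappa$ record, in terms of labels and codes, the $\diamondsuit$-sequence, $q$ below level $\kappa$, the tests, the stems and their ordering, and which stems force which instances of $\neg\dot R$ for tests $(\beta,\dot R)$.

A $\lambda$-counterexample is coded by a subset of $L_\lambda$. Most requirements on this subset are first-order over $(L_\lambda,\in,U\cap L_\lambda)$. The remaining ones say that $\ell$ is a $\lambda$-condition, that it extends $q$ at level $\lambda$, and that (1) holds; here level $\lambda$ of $q$ and of $\ell$ is computed by (C1).

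These remaining requirements hold if and only if they hold in some $L_\gamma\vDash\ZFm$, with $\lambda<\gamma<\lambda^+$, which contains $U\cap L_\lambda$ and the code of $\ell$. To see this, only (C1) and (B2) at level $\lambda$ need comment. By Fact \ref{compare}, no theory outside $L_\gamma$ satisfies the right-hand side of (C1). And (B2) is vacuous for suitable ordinals $\ge(\hgt b^0_\lambda)^*$, while this last ordinal belongs to $L_\gamma$.

So for good $\lambda$, the existence of a $\lambda$-counterexample is uniformly $\Sigma^1_1$ over $(L_\lambda,\in,U\cap L_\lambda)$. Inaccessibility and the $\diamondsuit$ property are $\Pi^1_1$, and $N_\lambda\cap\kappa=\lambda$ holds on a club. Now apply Lemma \ref{nokappa} and the $\Pi^1_1$-indescribability of $\kappa$.
\end{proof}

Fix such a $\lambda$. Let $\hat q$ be a step from $q$ with $\rho=0$, on the columns of the blocks in $N_\lambda\cap\alpha$, using a parameter which includes $\lambda$ and an enumeration of these blocks of length at most $\lambda$. Each of these columns receives a theory at level $\lambda$. Since $\lambda$ is not weakly compact, the model of this theory contains a $\lambda$-Aronszajn tree of $L$. So does the model of any higher theory. Hence:
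\begin{equation}\label{nottop}
\parbox{0.85\textwidth}{if $r\le\hat q\res\beta$, then no theory which $r$ adds to $q$ at level $\lambda$, in a block belonging to $N_\lambda\cap\beta$, is top.}
\end{equation}

For $\beta\in N_\lambda$, $\beta\le\alpha$, put $1_\beta=(\hat q\res\beta,0)$ and
\[
\bT_\beta=\{s\in\bS_\beta: p^s\le\hat q\res\beta,\ p^s\text{ agrees with }q\res\beta\text{ outside }N_\lambda,\ h^s\in N_\lambda\},
\]
ordered as in $\bS_\beta$. Fact \ref{remarks}(1) holds within $\bT_\beta$. If $s\in\bT_\beta$ and a $\lambda$-stem $w$ fits $s$, then $s\wedge w\in\bT_\beta$. So Lemma \ref{stems} gives:
\begin{equation}\label{dense}
\parbox{0.85\textwidth}{if $D\in N_\lambda$ is dense open in $\bS_\beta$, every member of $\bT_\beta$ has a strict extension in $\bT_\beta$ which extends a member of $D\cap N_\lambda$.}
\end{equation}

\begin{lem}\label{read}
Let $(r,0)\in\bT_\beta$, and let $D_\xi$, $\xi<\lambda$, be dense open in $\bT_\beta$. There are $r_\infty\le r$ with $(r_\infty,0)\in\bT_\beta$ and a $\lambda$-reading $(v_\nu)$ of $r_\infty$ such that
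\[
t_\nu:=(p^{v_\nu}*_\nu r_\infty,h^{v_\nu})\in D_{\xi_\nu}\quad\text{for all }\nu\in Z(r_\infty)\cap\lambda.
\]
Moreover, $t_\nu$ is a greatest lower bound of $v_\nu$ and $(r_\infty,0)$ in $\bS_\beta$.
\end{lem}

\begin{proof}
Build a canonical sequence $(p'_k)_{k\le\lambda}$ starting from $r$, on the columns of the blocks in $N_\lambda\cap\beta$. Use $\kappa^{+4}$ in place of $\Lambda$, and a parameter which includes all objects constructed so far. The notions $N_\nu$, $Z$, guess and stem keep their meaning.

At a stage $\nu\in Z(p'_\nu)$, the guess over $p'_\nu$ lies in $\bT_\beta$. Extend it strictly to some $s\in D_{\xi_\nu}$. By Lemma \ref{stems}, choose a $\lambda$-stem $v_\nu$ which fits $s$ at a cut $\mu\ge\nu$ and decides the finitely many statements $h_\nu(\gamma)\in\dot K_\gamma$ with $h_\nu(\gamma)\ne0$. It is compatible with $s$, so it forces them. Hence $v_\nu\le(q\res\beta,h_\nu)$. The condition $s'=s\wedge v_\nu$ lies in $D_{\xi_\nu}$. It agrees with $v_\nu$ on the levels $\le\mu$ and in the second coordinate. Continue the sequence with the step from $p'_\nu*_\nu p^{s'}$. All choices are made $<_L$-least, and at the other stages we just take the step.

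Let $r_\infty=p'_\lambda$. For each $\nu$ as above, $r_\infty\hi\nu\le p^{s'}\hi\nu\le p^{v_\nu}\hi\nu$. So $(v_\nu)$ is a reading, and $t_\nu\le s'$. The last assertion is checked level by level.
\end{proof}

\begin{lem}\label{inner}
Let $\beta\in N_\lambda\cap\alpha$, and suppose that $\bT_\beta$ is a regular suborder of $\bS_\beta$ below $1_\beta$. Let $G$ be $\bS_\beta$-generic with $1_\beta\in G$. Put $W=L[G\cap\bT_\beta]$ and $N=(N_\lambda\cap L_\Lambda)[G]\prec L_\Lambda[G]$.
\begin{enumerate}
\item $N\cap\kappa=\lambda$, and $X\cap\lambda\in W$ for every $X\subseteq\kappa$ in $N$.
\item For every test $(\beta,\dot R)\in N_\lambda$, $W$ contains no $\dot R^G$-homogeneous unbounded subset of $\lambda$.
\item $\lambda$ is regular in $W$.
\item Every bounded subset of $\lambda$ in $W$ belongs to $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from \eqref{dense} and the genericity of $G\cap\bT_\beta$.

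(2) Otherwise some $t=(r,h)\in\bT_\beta$ forces that a $\bT_\beta$-name $\dot Y$ denotes such a set. Let $D_\xi$ consist of the members of $\bT_\beta$ which are incompatible with $t$, together with those which extend $t$ and force some particular $\eta\in[\xi,\lambda)$ into $\dot Y$. Apply Lemma \ref{read}. If $t_\nu$ is of the second kind, let $\eta_\nu\ge\xi_\nu$ be an ordinal which it forces into $\dot Y$. Otherwise let $\eta_\nu=\xi_\nu$. Let $\ell$ be $r_\infty\lo\lambda$ without its promises at $\lambda$.

We claim that these data form a $\lambda$-counterexample, contrary to the choice of $\lambda$. Clause (1) of Definition \ref{counter} holds by \eqref{nottop}. Suppose $w$ and $\mu$ violate clause (2). Then $(p^w*_\mu r_\infty,h^w)$ extends $w$ and $(r_\infty,0)$, and hence extends $t$, $t_\nu$ and $t_{\nu'}$. So it forces that $\eta_\nu$ and $\eta_{\nu'}$ are distinct unrelated members of $\dot Y$, which is impossible.

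(3) For $\rho<\lambda$, relate the G\"odel pairs $\langle\xi,\zeta\rangle$ and $\langle\xi',\zeta'\rangle$ if $\xi$ and $\xi'$ are distinct and below $\rho$. Since $\bS_\beta$ preserves the regularity of $\kappa$, this gives a test in $N_\lambda$. The graph of a cofinal map from $\rho$ to $\lambda$ in $W$ would contradict (2).

(4) Let $\dot a$ be a $\bT_\beta$-name for a subset of some $\rho<\lambda$, and let $D_\xi$ be the set of conditions deciding $\xi\in\dot a$. By genericity, there are $r_\infty$ and $(v_\nu)$ as in Lemma \ref{read} with $(r_\infty,0)\in G$. Then $t_\nu\in G$ if and only if $v_\nu\in G$. By Lemma \ref{guess}, for each $\xi<\rho$ there is $\nu$ with $\xi_\nu=\xi$ and $t_\nu\in G$. By (3), these $\nu$ can be found below some $\nu_1<\lambda$. So
\[
\dot a^G=\{\xi_\nu:\nu\in Z(r_\infty)\cap\nu_1,\ t_\nu\Vdash\xi_\nu\in\dot a,\ v_\nu\in G\}.
\]
Choose $\mu=\aleph_\mu<\lambda$ above cuts of all $v_\nu$ with $\nu<\nu_1$. With $p_\mu$ taken from the main sequence, put $v'_\nu=(p^{v_\nu}*_\mu(p_\mu\res\beta),h^{v_\nu})$. Then $v'_\nu\in N_\lambda$. Since $(q\res\beta,0)\in G$, we have $v_\nu\in G$ if and only if $v'_\nu\in G$. As $N_\lambda$ is closed under sequences of length less than $\lambda$, it follows that $\dot a^G\in N$.
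\end{proof}

\begin{lem}\label{regular}
For all $\beta\in N_\lambda$ with $\beta\le\alpha$, $\bT_\beta$ is a regular suborder of $\bS_\beta$ below $1_\beta$.
\end{lem}

\begin{proof}
Let $s$ be a strict extension of $1_\beta$. Call $t\in\bT_\beta$ a \emph{reduction} of $s$ if $p^t\le p^s$ on the blocks in $N_\lambda$, and every extension of $t$ in $\bT_\beta$ is compatible with $s$.

It suffices to show that reductions always exist. Indeed, we then only have to see that conditions $t_1,t_2\in\bT_\beta$ with a common extension $s$ in $\bS_\beta$ have one in $\bT_\beta$. We may assume that $s$ strictly extends $1_\beta$. The basic statements behind $s\le t_1,t_2$ concern coordinates in $N_\lambda$ and ordinals below $\lambda$. By \eqref{dense}, $s$ has a reduction $t$ which decides them, necessarily as $s$ does. By Fact \ref{remarks}(2), $t\le t_1,t_2$.

We construct reductions by induction on $\beta\in N_\lambda$. The case $\beta=0$ is trivial.

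Let $\beta$ be a limit. Choose $\beta'\in N_\lambda\cap\beta$ such that $h^s$ vanishes on $N_\lambda\cap[\beta',\beta)$. Let $t\res\beta'$ be a reduction of $s\res\beta'$. On $[\beta',\beta)$, let $t$ have second coordinate $0$, the blocks of $s$ at coordinates in $N_\lambda$, and the blocks of $q$ elsewhere. Suppose $t'\in\bT_\beta$ strictly extends $t$. Take a common extension of $t'\res\beta'$ and $s\res\beta'$. Continue it by $t'$ at coordinates in $N_\lambda$ and by $s$ elsewhere. The result extends $t'$ and $s$, so $t$ is a reduction.

Now let $s\in\bS_{\beta+1}$, where $\beta\in N_\lambda\cap\alpha$. Let $t_0$ be a reduction of $s\res\beta$, and let $t_1\in\bT_{\beta+1}$ be $t_0$ followed by $(p^s(\beta),0)$. Suppose that no strict extension of $t_1$ is a reduction of $s$. Then
\[
I=\{t\in\bT_{\beta+1}:t\le t_1\text{ and $t$ is incompatible with }s\}
\]
is dense below $t_1$. Let $G$ be $\bS_\beta$-generic with $t_0,s\res\beta\in G$, and let $W$ and $N$ be as in Lemma \ref{inner}. The preorder $Q_\beta\cap\lambda$ belongs to $W$, and by elementarity of $N$, compatibility in it agrees with compatibility in $Q_\beta$. The set
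\[
Y=\{h^t(\beta):t\in I,\ t\res\beta\in G\}\in W
\]
is dense in $Q_\beta\cap\lambda$. In $W$, choose a maximal antichain $a\subseteq Y$ of $Q_\beta\cap\lambda$. Incompatibility in $\dot Q_\beta$ gives a test, so $a$ is bounded in $\lambda$ by Lemma \ref{inner}(2). By Lemma \ref{inner}(4), $a\in N$. By elementarity, $a$ is then a maximal antichain of $Q_\beta$.

So there is $t\in I$ with $t\res\beta\in G$ such that $h^t(\beta)$ and $h^s(\beta)$ have a common extension $\zeta$ in $Q_\beta$. Choose $s'\in G$ below $t\res\beta$ and $s\res\beta$ which forces this. Then $s'$ followed by $(p^t(\beta),\zeta)$ extends both $t$ and $s$. This contradicts $t\in I$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{preserve}]
By Lemma \ref{regular} and \eqref{dense}, the condition $(\hat q,h_0)\le s_0$ is $N_\lambda$-generic for $\bS_\alpha$. If $x$ includes some $\rho<\kappa$ and a name for a function from $\rho$ to $\kappa$, this condition forces the range of the function into $\lambda$. So $\bS_\alpha$ preserves the regularity of $\kappa$, which completes the induction.

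For (3), take $\alpha=\kappa^+$. By (1), it suffices to consider an $\bS_\beta$-name $\dot y$ for a real, where $\beta<\kappa^+$. Include $\beta$ and $\dot y$ in $x$. By Lemmas \ref{inner} and \ref{regular}, $(\hat q,h_0)$ forces that $\dot y$ lies in an inner model in which $\lambda$ is regular. So it forces $\omega_1^{L[\dot y]}\le\lambda<\kappa$.
\end{proof}

\section{An equiconsistency}

\begin{thm}\label{main}
The following theories are equiconsistent:
\begin{enumerate}
\item $\mathrm{ZFC}$ $+$ ``there is a weakly compact cardinal'';
\item $\mathrm{ZFC}+\MA+2^{\aleph_0}=\aleph_2$ $+$ ``$\omega_1$ is inaccessible to reals'' $+$ ``there is a lightface $\Delta^1_3$ well-ordering of the reals''.
\end{enumerate}
\end{thm}

\begin{proof}
One direction is Fact \ref{HS}. For the other, a weakly compact cardinal is weakly compact in $L$, so we may work in $L$ as before. For $z,z'\subseteq\omega$ let
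\begin{align*}
u(z,z')=\{0\}&\cup\{4m+1:m\in z\}\cup\{4m+2:m\notin z\}\\
&\cup\{4m+3:m\in z'\}\cup\{4m+4:m\notin z'\}.
\end{align*}
None of these sets is included in another one, or in $\{0\}$.

Let $(\tau_\beta)_{\beta<\kappa^+}$ list $L_{\kappa^+}$, with each element occurring cofinally often. We specify the iteration. Let $Q_0$ be the separative modification of a copy of $\mathrm{Coll}(\omega,{<}\kappa)$ on $\kappa$. For $\beta>0$, suppose $\tau_\beta$ is an $\bS_\beta$-name whose value codes a preorder on $\kappa$ with greatest element $0$ and only bounded antichains. Then $Q_\beta$ is its separative modification. Otherwise $Q_\beta$ is the preorder on $\kappa$ in which all elements are equivalent.

Let $z_\beta$ be the value of $\tau_\beta$ if $\tau_\beta$ is an $\bS_\beta$-name whose value is a subset of $\omega$, and $\emptyset$ otherwise. Suppose $\tau_\beta$ is a pair $(\beta_0,\beta_1)$ with $\beta_0<\beta_1<\beta$, and $\beta_0$, $\beta_1$ are the first places at which $z_{\beta_0}$, $z_{\beta_1}$ occur in the sequence $(z_\gamma)_\gamma$. Then let $u_\beta=u(z_{\beta_0},z_{\beta_1})$. Otherwise let $u_\beta=\{0\}$.

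Let $G$ be generic for $\bS_{\kappa^+}$, and work in $L[G]$. By Theorem \ref{preserve} and the choice of $Q_0$, we have $\kappa=\omega_1$ and $\kappa^+=\omega_2=2^{\aleph_1}$, and $\omega_1$ is inaccessible to reals. A ccc poset of size $\aleph_1$, together with $\aleph_1$ dense sets, appears up to isomorphism at some stage. It is ccc at all later stages, and at one of them it is used. Hence $\MA_{\aleph_1}$ holds. It follows that $2^{\aleph_0}=\aleph_2$ and that $\MA$ holds.

Every real occurs among the $z_\beta$. Let $z\lhd z'$ if the first occurrence of $z$ precedes the first occurrence of $z'$. This is a well-ordering, and $z\lhd z'$ holds if and only if $u(z,z')\subseteq u_\alpha$ for some $\alpha$. We claim that $z\lhd z'$ is equivalent to the following statement:
\begin{equation}\label{formula}
\parbox{0.85\textwidth}{There is a hereditarily countable $A$ such that, for every countable transitive $M\vDash\ZFm$ of suitable height with $A,z,z'\in M$, there is $\bar\alpha$ such that $M$ kills $(\bar\alpha,n)$ for all $n\in u(z,z')$.}
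\end{equation}

Suppose $u=u(z,z')=u_\alpha$, and let $\mathcal G=\{p^s(\alpha):s\in G\}$. No column $(\alpha,n)$ with $n\in u$ is an exception to an extension within $G$. So $\mathcal G$ is directed as required for Lemma \ref{decode}, with $\Gamma$ the class of all ordinals. It is ample from $\omega$ by genericity: apply Lemma \ref{step} with $\rho=0$, putting $\alpha$ and the relevant level and ordinal into the parameter. Let $A=(A^n_\omega)_{n\in u}$. This set is hereditarily countable, because $\omega_1^L<\kappa$. Any $M$ as in \eqref{formula} has height at least $\omega_1^L$. So Lemma \ref{decode}(2) yields $\bar\alpha$.

Conversely, let $A$ witness \eqref{formula}. Take a countable elementary submodel of $H(\omega_3)$ which contains $A$, $z$ and $z'$, and apply \eqref{formula} to its transitive collapse. By elementarity, there is $\alpha<\kappa^+$ such that $S_{\alpha,n}$ is nonstationary for all $n\in u(z,z')$. By Theorem \ref{preserve}(2), $u(z,z')\subseteq u_\alpha$, so $z\lhd z'$.

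Statement \eqref{formula} is $\Sigma_2$ over $H(\omega_1)$ without parameters. So $\lhd$ is $\Sigma^1_3$. Being a linear ordering of all reals, it is $\Delta^1_3$.
\end{proof}

A well-ordering of the reals, viewed as a subset of the plane, is not measurable and does not have the Baire property. So the sharps in Hjorth's theorem cannot be replaced by inaccessibility to reals:

\begin{cor}
If a weakly compact cardinal is consistent, then $\MA_{\aleph_1}$ and ``$\omega_1$ is inaccessible to reals'' do not imply that all $\Delta^1_3$ sets are Lebesgue measurable, nor that they all have the Baire property.
\end{cor}

\section*{Open questions}

Can $\MA$ be replaced by the bounded proper forcing axiom in Theorem \ref{main}(2), starting from a stronger hypothesis? Can the continuum be larger than $\aleph_2$? Our proof uses that each $Q_\beta$ has size $\kappa$, so that $N_\kappa$ contains all of its conditions.

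\begin{thebibliography}{BJW82}

\bibitem[BJW82]{BJW}
A.~Beller, R.~Jensen and P.~Welch, \emph{Coding the Universe}, London Math. Soc. Lecture Note Series 47, Cambridge University Press, 1982.

\bibitem[CF11]{CF}
A.~E. Caicedo and S.-D. Friedman, \emph{BPFA and projective well-orderings of the reals}, J. Symbolic Logic \textbf{76} (2011), 1126--1136.

\bibitem[Dav82]{Da}
R.~David, \emph{A very absolute $\Pi^1_2$ real singleton}, Ann. Math. Logic \textbf{23} (1982), 101--120.

\bibitem[FFZ13]{FFZ}
V.~Fischer, S.-D. Friedman and L.~Zdomskyy, \emph{Cardinal characteristics, projective wellorders and large continuum}, Ann. Pure Appl. Logic \textbf{164} (2013), 763--770.

\bibitem[Fri97]{FrCod}
S.-D. Friedman, \emph{Coding without fine structure}, J. Symbolic Logic \textbf{62} (1997), 808--815.

\bibitem[Fri00]{FrBook}
S.-D. Friedman, \emph{Fine Structure and Class Forcing}, de Gruyter, 2000.

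\bibitem[FM09]{FM}
S.-D. Friedman and M.~Magidor, \emph{The number of normal measures}, J. Symbolic Logic \textbf{74} (2009), 1069--1080.

\bibitem[FS20]{FS}
S.-D. Friedman and D.~Schrittesser, \emph{Projective measure without projective Baire}, Mem. Amer. Math. Soc. \textbf{267} (2020); arXiv:1401.6808.

\bibitem[Har77]{Har}
L.~Harrington, \emph{Long projective wellorderings}, Ann. Math. Logic \textbf{12} (1977), 1--24.

\bibitem[HS85]{HS}
L.~Harrington and S.~Shelah, \emph{Some exact equiconsistency results in set theory}, Notre Dame J. Formal Logic \textbf{26} (1985), 178--188.

\bibitem[Hjo92]{Hj}
G.~Hjorth, \emph{The cardinality of the second uniform indiscernible}, arXiv:math/9205201.

\bibitem[Hof26]{Hof}
S.~Hoffelner, \emph{Martin's Axiom, large continuum and global $\Sigma^1_n$-uniformization}, arXiv:2605.21189.

\bibitem[Kan80]{Ka}
A.~Kanamori, \emph{Perfect-set forcing for uncountable cardinals}, Ann. Math. Logic \textbf{19} (1980), 97--114.

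\end{thebibliography}

\end{document}
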